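\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,fullpage}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\ms{\medskip}
\def\noi{\noindent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ques}{Question}

\begin{document}

\title{Dimension of the phantom categories on fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthogonal of an exceptional collection of three line bundles on a fake projective plane is an $H$-phantom. We prove that it has Rouquier dimension at least two. More generally, for a large class of exceptional collections on a variety of dimension $n$, the orthogonal has Rouquier dimension at least $n$ and cannot be realized on a variety of smaller dimension. As applications, Krah's phantom has dimension exactly two, and every integer $d\geq2$ is the dimension of a phantom.
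\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noi{\bf 1.1} Fake projective planes are the surfaces of general type with the Betti numbers of $\bP^2$. They are quotients of the complex two-ball, and we refer to \cite{PY,CS} for their classification. Let $M$ be such a surface, with $K_M=3L$. Galkin, Katzarkov, Mellit and Shinder \cite{GKMS} conjectured that $\cO_M,-L,-2L$ is an exceptional collection for a suitable $L$, and made a similar conjecture for fake projective spaces. Cases were established in \cite{GKMS,F,Ke}, and Lai and Yeung \cite{LY} obtained such a collection on $30$ planes.

The interest of these collections lies in their orthogonal $\cA$. It is an $H$-phantom, that is, a non-zero admissible subcategory with no Hochschild homology. One speaks of a phantom if also $K_0(\cA)=0$. Phantoms were first constructed in \cite{GO,BBKS}, and Krah \cite{Kr} found one on a rational surface. Some of their properties are now understood, such as their Hochschild cohomology \cite{Ku2,F} and the existence of bounded $t$-structures \cite{KLP}. This article is concerned with their size. Additive invariants suggest that the exceptional collection accounts for almost all of the derived category. We show that, in terms of dimension, nothing is lost by removing it.

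\ms

\noi{\bf 1.2} For an object $G$ of a triangulated category $\cT$, let $\langle G\rangle_1$ consist of the direct summands of finite sums of shifts of $G$. Let $\langle G\rangle_{e+1}$ consist of the direct summands of extensions of an object of $\langle G\rangle_1$ by an object of $\langle G\rangle_e$. The Rouquier dimension $\dim\cT$ is the least $e$ such that $\cT=\langle G\rangle_{e+1}$ for some $G$. For a smooth projective variety $X$ of dimension $n$, Rouquier \cite{R} proved that $n\leq\dim\cD^b(X)\leq2n$, and Orlov \cite{Or} conjectured that the value is $n$. An admissible subcategory has dimension at most $\dim\cD^b(X)$.

\begin{main}
Let $X$ be a smooth complex projective variety of dimension $n\geq1$. Let $E_1,\dots,E_r$ be an exceptional collection of vector bundles on $X$ such that
\begin{equation}\tag{$*$}
\begin{aligned}
&\Hom(E_i,E_j)=0&&\text{for }i\neq j,\\
&\Hom(E_i,E_j\otimes\omega_X^{-m})=0&&\text{for all }i,j\text{ and all }m\geq1.
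\end{aligned}
\end{equation}
Let $Z$ be a smooth projective variety, possibly a point, and put $d=n+\dim Z$. Let $\cA_Z\subset\cD^b(X\times Z)$ be the right orthogonal of the subcategories $E_i\boxtimes\cD^b(Z)$. Then:
\begin{enumerate}[$(a)$]
\item $\dim\cA_Z\geq d$.
\item If $Y$ is a smooth projective variety and a Fourier--Mukai functor $\cD^b(X\times Z)\to\cD^b(Y)$ is faithful on $\cA_Z$, then $\dim Y\geq d$.
\end{enumerate}
\end{main}

Condition $(*)$ involves only morphisms of sheaves. Nothing further is assumed about the higher Ext groups, and the collection need not have maximal length. The condition is automatic in the situation of {\bf 1.1}.

\begin{theo}\label{A}
\begin{enumerate}[$(a)$]
\item Let $M$ be a surface of general type containing no rational curve, for instance a fake projective plane. The orthogonal of any exceptional collection of line bundles on $M$ has dimension at least $2$.
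\item Let $M$ be a fake projective space of dimension $n$ with $K_M\equiv(n+1)L$ ample. The orthogonal of any exceptional collection of line bundles $L_0,\dots,L_n$ with $L_i\equiv-iL$ has dimension at least $n$. It admits no Fourier--Mukai embedding in the derived category of a smooth projective variety of dimension less than $n$.
\end{enumerate}
\end{theo}

Part $(a)$ covers the $H$-phantoms on fake projective planes found in \cite{GKMS,F,Ke,LY}, and those on the Beauville surface found in \cite{GS}. Orlov's conjecture predicts that these bounds are equalities, but we prove only the lower bounds. For Krah's phantom we obtain the exact value.

\begin{theo}\label{B}
Krah's phantom $\cA$ on the blow-up of $\bP^2$ at ten very general points has dimension $2$. For every $k\geq0$, the category $\cA_{\bP^k}$ is a phantom of dimension $k+2$.
\end{theo}

We know of no earlier determination of the Rouquier dimension of a phantom.

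\ms

\noi{\bf 1.3} Lower bounds on dimension come from chains of ghost maps with non-zero composite. For $\cD^b(X)$ one takes a general point $x$ and a basis $v_1,\dots,v_n$ of $\Ext^1(\cO_x,\cO_x)$, whose product generates $\Ext^n(\cO_x,\cO_x)$. This method is due to Rouquier \cite{R}, and was developed by Oppermann \cite{Op} and Olander \cite{Ol1,Ol2}. It falls one step short for $\cA$. Indeed $v_n\cdots v_1$ factors through a shift of any non-zero vector bundle, in particular of $E_1$, so it becomes zero in $\cA$. On a surface one gets no more than $\dim\cA\geq1$.

We recover the missing map from the Serre functor of $\cA$. The projection of $\cO_x$ to $\cA$ has a natural map $\rho$ to its inverse Serre twist. Condition $(*)$ implies that the image of $v_1$ is divisible by every power of $\rho$. A quotient $h$ of $v_1$ by $\rho$ has non-zero product with $v_2,\dots,v_n$. The map $h$ need not be a ghost, but an ascending chain argument shows that it can be made one by applying a high power of the Serre functor.

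Projections of points have been used to study admissible subcategories by Pirozhkov \cite{Pi} and Mattoo \cite{Ma}. The groups $\Ext^*(E_i,E_j\otimes\omega_X^{-1})$ also govern Kuznetsov's height \cite{Ku2}. The deduction of part $(b)$ of the Main Theorem from a chain of ghosts follows Olander.

\ms

\noi{\bf Organization.} Section \ref{S2} constructs the map $h$. Section \ref{S3} turns it into a ghost, and Section \ref{S4} completes the proof of the Main Theorem. Theorems \ref{A} and \ref{B} are proved in Sections \ref{S5} and \ref{S6}. Section \ref{S7} discusses the cases which the method does not reach.

\ms

\noi{\bf Notation.} Varieties are smooth, projective and connected over $\bC$. We write $\cH^i(F)$ for the cohomology sheaves of a complex $F$, and $F^\vee$ for its derived dual. In an exceptional collection, $\RHom(E_j,E_i)=0$ for $j>i$. The right orthogonal of a subcategory $\cB$ consists of the $F$ with $\RHom(B,F)=0$ for all $B\in\cB$. Shifts are suppressed in composites of graded morphisms. Numerical equivalence is denoted by $\equiv$.

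\section{Serre twists of the projection of a point}\label{S2}

Throughout Sections \ref{S2} to \ref{S4} we keep the hypotheses of the Main Theorem, and write $\omega=\omega_X$.

\ms

\noi{\bf 2.1} Let $\cB=\langle E_1,\dots,E_r\rangle$, let $\cA\subset\cD^b(X)$ be its right orthogonal, and let $\pr:\cD^b(X)\to\cA$ be the left adjoint of the inclusion. The natural map $F\to\pr F$ has its cone in $\cB$. For $F\in\cA$ put
$$\Sigma F=\pr(F\otimes\omega^{-1}),$$
and let $u_F:F\otimes\omega^{-1}\to\Sigma F$ be the natural map. By \cite{BK}, $\Sigma[-n]$ is the inverse of the Serre functor of $\cA$. Thus $\Sigma$ is an autoequivalence of $\cA$, whose inverse is the tensor product with $\omega$ followed by the right adjoint of the inclusion. Both adjoints are Fourier--Mukai functors by \cite[Theorem 7.1]{Ku1}. Hence so is
$$\Psi_m=\Sigma^m\circ\pr:\cD^b(X)\to\cA\subset\cD^b(X)$$
for every $m\in\bZ$.

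Fix a point $x\in X$ and an isomorphism $\varepsilon:\cO_x\to\cO_x\otimes\omega^{-1}$. Put $F_m=\Psi_m(\cO_x)$. Let $\pi_0:\cO_x\to F_0$ be the natural map, and for $N\geq1$ define
\begin{equation}\label{pi}
\pi_N=u_{F_{N-1}}\circ(\pi_{N-1}\otimes\omega^{-1})\circ\varepsilon:\cO_x\longrightarrow F_N.
\end{equation}
By adjunction there is a unique $\rho:F_0\to F_1$ with $\rho\pi_0=\pi_1$. For integers $a\leq b$ put
$$\rho_{a,b}=\Sigma^{b-1}\rho\circ\cdots\circ\Sigma^a\rho:F_a\longrightarrow F_b,$$
where $\rho_{a,a}$ is the identity. Then $\Sigma\rho_{a,b}=\rho_{a+1,b+1}$. Moreover
\begin{equation}\label{rho}
\pi_N=\rho_{0,N}\,\pi_0=\rho_{1,N}\,\pi_1\qquad(N\geq1).
\end{equation}
Indeed, if $\pi_{N-1}=\rho_{0,N-1}\pi_0$, then the naturality of $u$ gives
$$\pi_N=\Sigma\rho_{0,N-1}\circ u_{F_0}\circ(\pi_0\otimes\omega^{-1})\circ\varepsilon=\rho_{1,N}\,\pi_1.$$

\ms

\noi{\bf 2.2} Complete $\pi_N$ to a triangle $T_N\to\cO_x\to F_N$. The following lemma is the only place where $(*)$ is used.

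\begin{lemm}\label{free}
Every cohomology sheaf of $T_N$ is an iterated extension of bundles $E_i\otimes\omega^{-m}$ with $0\leq m\leq N$. In particular it is locally free.
\end{lemm}

\noi{\bf Proof.} We first show that the cohomology sheaves of an object $B\in\langle E_i,\dots,E_r\rangle$ are iterated extensions of $E_i,\dots,E_r$. We use descending induction on $i$. There is a triangle
$$B'\longrightarrow B\longrightarrow E_i\otimes V\longrightarrow B'[1],$$
where $B'\in\langle E_{i+1},\dots,E_r\rangle$ and $V$ is a graded vector space. The last map is zero on cohomology sheaves, by the induction hypothesis and the first line of $(*)$. The long exact sequence therefore breaks into short exact sequences, which proves the claim.

Since $T_0\in\cB$, this settles the case $N=0$. For $N\geq1$, the octahedral axiom applied to \eqref{pi} gives a triangle
$$T_{N-1}\otimes\omega^{-1}\longrightarrow T_N\longrightarrow B_N\longrightarrow T_{N-1}\otimes\omega^{-1}[1]$$
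with $B_N\in\cB$. By induction, the cohomology sheaves of the first term are iterated extensions of bundles $E_j\otimes\omega^{-m}$ with $1\leq m\leq N$. By the second line of $(*)$, they receive no non-zero map from a cohomology sheaf of $B_N$. So the long exact sequence breaks up again, and the lemma follows.
\qed

\ms

\noi{\bf 2.3} Fix a basis $v_1,\dots,v_n$ of $\Ext^1(\cO_x,\cO_x)$.

\begin{lemm}\label{h}
For every $N\geq1$ there is a morphism $h:F_1\to F_0[1]$ such that
\begin{enumerate}[$(1)$]
\item $h$ factors through $\rho_{1,N}:F_1\to F_N$;
\item $h\circ\rho=\pr(v_1)$;
\item $\pr(v_n)\circ\cdots\circ\pr(v_2)\circ h\neq0$.
\end{enumerate}
\end{lemm}

\noi{\bf Proof.} By Lemma \ref{free}, on a small affine neighborhood of $x$ the complex $T_N$ is a direct sum of shifts of free sheaves. Hence the composite of $T_N\to\cO_x$ with $v_1:\cO_x\to\cO_x[1]$ is zero. It follows that $v_1=w\circ\pi_N$ for some $w:F_N\to\cO_x[1]$. Define
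$$h=\pi_0\circ w\circ\rho_{1,N}.$$
Property (1) is clear. By \eqref{rho},
$$h\rho\pi_0=\pi_0w\pi_N=\pi_0v_1=\pr(v_1)\pi_0.$$
This gives (2), since a morphism from $F_0$ to an object of $\cA$ is determined by its composite with $\pi_0$.

For (3), consider
$$b=v_n\cdots v_2\circ w\circ\rho_{1,N}\circ u_{F_0}:\ F_0\otimes\omega^{-1}\longrightarrow\cO_x[n].$$
Serre duality on $X$ gives trace maps $\Hom(C\otimes\omega^{-1},C[n])\to\bC$ for $C\in\cD^b(X)$. By its functoriality, the two composites
$$b\circ(\pi_0\otimes\omega^{-1}):\cO_x\otimes\omega^{-1}\to\cO_x[n],\qquad \pi_0\circ b:F_0\otimes\omega^{-1}\to F_0[n]$$
have the same trace up to sign. By \eqref{pi} and \eqref{rho}, the first one equals $v_n\cdots v_1\circ\varepsilon^{-1}$. This is a non-zero element of the line dual to $\Hom(\cO_x,\cO_x)$, so its trace is non-zero. Therefore $\pi_0\circ b\neq0$. Finally, the relations $\pi_0v_i=\pr(v_i)\pi_0$ give
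$$\pi_0\circ b=\pr(v_n)\circ\cdots\circ\pr(v_2)\circ h\circ u_{F_0},$$
and (3) follows.
\qed

\section{Existence of a chain of ghosts}\label{S3}

Let $\Phi:\cD^b(W)\to\cD^b(Y)$ be a Fourier--Mukai functor. For $F\in\cD^b(W)$ put
$$H_\Phi(F)=\bigoplus_i\cH^i\bigl(\Phi(F)^\vee\bigr).$$
This is a contravariant functor with values in coherent sheaves on $Y$. We call a morphism $f$ a \emph{$\Phi$-ghost} if $H_\Phi(f)=0$.

\ms

\noi{\bf 3.1} We begin with the standard source of ghosts.

\begin{lemm}\label{tangent}
There is a dense open set $U\subset W$ such that, for every $p\in U$, every morphism $\cO_p\to\cO_p[1]$ is a $\Phi$-ghost.
\end{lemm}

\noi{\bf Proof.} Let $P\in\cD^b(W\times Y)$ be the kernel of $\Phi$. By generic flatness, the sheaves $\cH^i(P^\vee)$ are flat over a dense open set $U\subset W$. For a sheaf $Q$ of finite length supported in $U$, put $Q^*=\mathcal{E}xt^{\dim W}(Q,\omega_W)$. The functor $Q\mapsto Q^*$ is exact. By Grothendieck duality, $\Phi(Q)^\vee$ is the transform of $Q^*$ with kernel $P^\vee$. Flatness then gives
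$$\cH^i\bigl(\Phi(Q)^\vee\bigr)=p_{Y*}\bigl(\cH^i(P^\vee)\otimes p_W^*Q^*\bigr),$$
where $p_W$ and $p_Y$ are the projections. The sheaf on $W\times Y$ has support finite over $Y$, so this expression is exact in $Q$. A morphism $\cO_p\to\cO_p[1]$ is the connecting morphism of a short exact sequence of such sheaves. Hence it induces zero.
\qed

\ms

\noi{\bf 3.2} We can now prove the key statement. Recall that $d=n+\dim Z$.

\begin{prop}\label{chain}
Let $\Phi:\cD^b(X\times Z)\to\cD^b(Y)$ be any Fourier--Mukai functor. Then $\cA_Z$ contains a chain of $d$ composable $\Phi$-ghosts whose composite is non-zero.
\end{prop}

\noi{\bf Proof.} Apply Lemma \ref{tangent} to the countably many functors $\Phi\circ(\Psi_m\boxtimes{\rm id})$, $m\in\bZ$. Since $\bC$ is uncountable, there is a point $(x,z)\in X\times Z$ lying in all the resulting open sets. We use the notation of Section \ref{S2} for this point $x$. Let $t_1,\dots,t_k$ be a basis of $\Ext^1(\cO_z,\cO_z)$, where $k=\dim Z$. The objects $F_m\boxtimes\cO_z$ lie in $\cA_Z$ by the K\"unneth formula. By the choice of $(x,z)$, their graded endomorphisms
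\begin{equation}\label{ghosts}
\Psi_m(v_i)\boxtimes1\qquad\text{and}\qquad1\boxtimes t_j
\end{equation}
are $\Phi$-ghosts for all $m,i,j$.

For $F\in\cA$ write $H(F)=H_\Phi(F\boxtimes\cO_z)$. The maps $\rho_{a,b}$ induce a sequence of coherent sheaves
$$H(F_0)\longrightarrow H(F_{-1})\longrightarrow H(F_{-2})\longrightarrow\cdots.$$
Let $I_N$ be the image of $H(F_0)$ in $H(F_{-N})$. The kernels of the maps $H(F_0)\to I_N$ form an increasing sequence of subsheaves of a coherent sheaf, so they stabilize. We may therefore choose $N\geq1$ such that $I_{N-1}\to I_N$ is injective.

Take $h$ from Lemma \ref{h} for this $N$, and put
$$g=\Sigma^{-N}h:F_{1-N}\longrightarrow F_{-N}[1].$$
By Lemma \ref{h}(1), $g$ factors through $\rho_{1-N,0}$. So the image of $H(g)$ is contained in $I_{N-1}$. By Lemma \ref{h}(2), we have $g\circ\rho_{-N,1-N}=\Psi_{-N}(v_1)$, and $H$ sends this morphism to zero by \eqref{ghosts}. So the image of $H(g)$ lies in the kernel of $I_{N-1}\to I_N$. Therefore $H(g)=0$, which means that $g\boxtimes1$ is a $\Phi$-ghost.

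We have obtained $d$ composable $\Phi$-ghosts
$$g\boxtimes1,\quad\Psi_{-N}(v_2)\boxtimes1,\ \dots,\ \Psi_{-N}(v_n)\boxtimes1,\quad1\boxtimes t_1,\ \dots,\ 1\boxtimes t_k.$$
Up to sign, their composite is
$$\Sigma^{-N}\bigl(\pr(v_n)\circ\cdots\circ\pr(v_2)\circ h\bigr)\boxtimes(t_k\cdots t_1).$$
It is non-zero by Lemma \ref{h}(3) and the K\"unneth formula, because $\Sigma$ is an equivalence.
\qed

\section{Proof of the Main Theorem}\label{S4}

\noi{\bf 4.1} Let $G\in\cA_Z$. Take $Y$ to be a point and $\Phi=\RHom(G,-)$. A $\Phi$-ghost is then a morphism inducing zero on $\Hom(G[i],-)$ for all $i$. The ghost lemma \cite[Lemma 4.11]{R}, proved by induction on $e$, says that a composite of $e$ such morphisms vanishes if its source lies in $\langle G\rangle_e$. By Proposition \ref{chain}, some object of $\cA_Z$ does not lie in $\langle G\rangle_d$. As $G$ was arbitrary, this proves $(a)$.

\ms

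\noi{\bf 4.2} For $(b)$ we use a theorem of Olander \cite{Ol2}. We include a short proof in the projective case.

\begin{lemm}\label{olander}
Let $Y$ have dimension $e$, and let $C_0\to C_1\to\cdots\to C_{e+1}$ be morphisms in $\cD^b(Y)$, each of which is zero on cohomology sheaves. Then their composite is zero.
\end{lemm}

\noi{\bf Proof.} We construct factorizations $C_0\to C'_j\to C_j$ for $0\leq j\leq e$, starting from $C'_0=C_0$. Suppose that $C'_j$ is given, with $j<e$. Let $\cO(1)$ be ample. Choose $l$ so large that the cohomology sheaves of $C'_j$, $C_{j+1}$ and $C_{e+1}$, twisted by $\cO(l)$, are globally generated and have no higher cohomology. Then there is a finite sum $P_j$ of shifts of $\cO(-l)$ with a morphism $P_j\to C'_j$ which is surjective on cohomology sheaves. The composite $P_j\to C_{j+1}$ is zero on cohomology sheaves, hence zero by the choice of $l$. So $C'_j\to C_{j+1}$ factors through the cone $C'_{j+1}$ of $P_j\to C'_j$.

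The cohomology sheaves of $C'_{j+1}$ are the kernels of the surjections $\cH^i(P_j)\to\cH^i(C'_j)$. By dimension shifting, for $p>0$ and all $a,b$,
$$\Ext^p\bigl(\cH^a(C'_e),\cH^b(C_{e+1})\bigr)\cong\Ext^{p+e}\bigl(\cH^{a+e}(C_0),\cH^b(C_{e+1})\bigr)=0.$$
The spectral sequence for $\Hom(C'_e,C_{e+1})$ now shows that a morphism $C'_e\to C_{e+1}$ which is zero on cohomology sheaves is zero. This applies to $C'_e\to C_e\to C_{e+1}$.
\qed

\ms

Suppose that $\Phi:\cD^b(X\times Z)\to\cD^b(Y)$ is faithful on $\cA_Z$. Apply $\Phi(-)^\vee$ to the chain of Proposition \ref{chain}. We get $d$ composable morphisms in $\cD^b(Y)$, each zero on cohomology sheaves, with non-zero composite. Lemma \ref{olander} gives $d\leq\dim Y$. This completes the proof of the Main Theorem.
\qed

\section{The case of fake projective planes and spaces}\label{S5}

In this section and the next, line bundles are written additively.

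\begin{lemm}\label{norational}
Let $M$ be a surface of general type containing no rational curve. Then every exceptional collection of line bundles $L_1,\dots,L_r$ on $M$ satisfies $(*)$.
\end{lemm}

\noi{\bf Proof.} We may assume that $r\geq1$, so that $p_g(M)=q(M)=0$. We first observe that there is no divisor $C\geq0$ with $H^*(M,-C)=0$. Such a divisor is non-zero, and the sequence $0\to\cO_M(-C)\to\cO_M\to\cO_C\to0$ gives $H^1(C,\cO_C)=0$. Every reduced irreducible component of $C$ then has arithmetic genus zero, contrary to the hypothesis.

Suppose that $\Hom(L_i,L_j)\neq0$ with $i\neq j$. Then $i<j$, and a divisor $C\in|L_j-L_i|$ satisfies $H^*(M,-C)=\Ext^*(L_j,L_i)=0$. This is impossible, so the first line of $(*)$ holds.

Suppose now that $C\in|L_j-L_i-mK_M|$ with $m\geq1$. Recall that $|lK_M|\neq\emptyset$ for all $l\geq2$, since $M$ is of general type.

{\bf Case 1}: $m\geq2$. Then $|L_j-L_i|\neq\emptyset$, so $i=j$. Hence $-mK_M$ is effective, which is absurd.

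{\bf Case 2}: $m=1$ and $i\leq j$. Adding a bicanonical divisor to $C$, we find that $H^0(M,K_M+L_j-L_i)\neq0$. But this space is dual to $\Ext^2(L_j,L_i)=0$.

{\bf Case 3}: $m=1$ and $i>j$. Then $H^*(M,K_M+C)=\Ext^*(L_i,L_j)=0$. By Serre duality $H^*(M,-C)=0$, which was excluded above.
\qed

\ms

\noi{\bf Proof} (of Theorem \ref{A}). A fake projective plane contains no rational curve, since it is covered by the ball. Part $(a)$ follows from Lemma \ref{norational} and the Main Theorem.

For $(b)$, note that $L_j-L_i-mK_M\equiv(i-j-m(n+1))L$. The coefficient is negative if $m\geq1$, and also if $m=0$ and $i<j$. For $m=0$ and $i>j$ there is no section because the collection is exceptional. So $(*)$ holds, and the Main Theorem applies.
\qed

\section{The case of Krah's phantom}\label{S6}

\noi{\bf 6.1} Let $X$ be the blow-up of $\bP^2$ at ten very general points. Let $H$ be the pull-back of a line, let $R_1,\dots,R_{10}$ be the exceptional curves, and put $R=\sum R_i$, so that $K_X=-3H+R$. Put
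$$D_i=-6H+2R-R_i,\qquad D=-19H+6R.$$
Krah \cite[Theorem 1.1]{Kr} proved that
$$\cO_X,\ \cO_X(D_1),\ \dots,\ \cO_X(D_{10}),\ \cO_X(D),\ \cO_X(2D)$$
is an exceptional collection, and that its orthogonal $\cA$ is a phantom.

\begin{lemm}\label{krah}
This collection satisfies $(*)$.
\end{lemm}

\noi{\bf Proof.} The difference between a later and an earlier term either has negative degree on $H$, or is of the form $R_i-R_j$ with $i\neq j$. In neither case is it effective. This gives the first line of $(*)$.

The class $A=19H-6R$ is nef by a theorem of Biran \cite{Bi}; it corresponds to the solution $19^2-10\cdot6^2=1$ of Pell's equation. We compute
$$A\cdot D_i=0,\qquad A\cdot D=-1,\qquad A\cdot K_X=3.$$
Thus for any two terms $L',L''$ of the collection and any $m\geq1$,
$$A\cdot(L''-L'-mK_X)\leq2-3m<0.$$
This gives the second line of $(*)$.
\qed

\ms

\noi{\bf 6.2 Proof} (of Theorem \ref{B}). The category $\cA_{\bP^k}$ has a semiorthogonal decomposition into $k+1$ copies of $\cA$, so it is a phantom. By Lemma \ref{krah} and the Main Theorem, $\dim\cA_{\bP^k}\geq k+2$.

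For the upper bound, note that $\cA$ lies in the right orthogonal of $\cO_X$. By Orlov's blow-up formula, this orthogonal has a full exceptional collection made of three blocks
$$\{\cO_{R_1}(-1),\dots,\cO_{R_{10}}(-1)\},\qquad\{\cO_X(-2H)\},\qquad\{\cO_X(-H)\},$$
the objects of the first block being mutually orthogonal. Number the blocks by $a=0,1,2$. Let $\cT\subset\cD^b(X\times\bP^k)$ be generated by the objects $E\boxtimes\cO(b)$, where $E$ lies in a block $a$ and $0\leq b\leq k$. Group these objects according to the value of $a+b$. By the K\"unneth formula we get an exceptional collection with $k+3$ blocks, each consisting of mutually orthogonal objects. If $G$ is the sum of all these objects, then $\cT=\langle G\rangle_{k+3}$.

The projection $\cT\to\cA_{\bP^k}$ is exact and essentially surjective. Therefore $\dim\cA_{\bP^k}\leq k+2$.
\qed

\section{Remarks on the other cases}\label{S7}

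The second line of $(*)$ cannot be dropped. On $\bP^n$ the single bundle $\cO$ satisfies the first line, while its orthogonal is generated by $n$ exceptional objects and so has dimension at most $n-1$.

When there are non-zero morphisms among the $E_i$, or when the $E_i$ are complexes, the objects $T_N$ may fail to have locally free cohomology at $x$. Lemma \ref{h} is then not available. For this reason we have not treated arbitrary exceptional collections, even on a fake projective plane, and we leave the following question open.

\begin{ques}
Let $M$ be a surface which is not birationally ruled. Does the orthogonal of every exceptional collection in $\cD^b(M)$ have dimension at least $2$?
\end{ques}

Theorem \ref{B} provides phantoms of every dimension $d\geq2$. We do not know whether there is one of dimension $1$.

\begin{thebibliography}{GKMS}

\bibitem[Bi]{Bi} P. Biran, \emph{Constructing new ample divisors out of old ones}, Duke Math. J. 98 (1999).

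\bibitem[BBKS]{BBKS} C. B\"ohning, H.-C. Graf von Bothmer, L. Katzarkov and P. Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. 17 (2015).

\bibitem[BK]{BK} A. Bondal and M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. 35 (1990).

\bibitem[CS]{CS} D. Cartwright and T. Steger, \emph{Enumeration of the 50 fake projective planes}, C. R. Math. Acad. Sci. Paris 348 (2010).

\bibitem[F]{F} N. Fakhruddin, \emph{Exceptional collections on $2$-adically uniformised fake projective planes}, Math. Res. Lett. 22 (2015).

\bibitem[GKMS]{GKMS} S. Galkin, L. Katzarkov, A. Mellit and E. Shinder, \emph{Derived categories of Keum's fake projective planes}, Adv. Math. 278 (2015); see also \emph{Minifolds and phantoms}, arXiv:1305.4549.

\bibitem[GS]{GS} S. Galkin and E. Shinder, \emph{Exceptional collections of line bundles on the Beauville surface}, Adv. Math. 244 (2013).

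\bibitem[GO]{GO} S. Gorchinskiy and D. Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES 117 (2013).

\bibitem[Ke]{Ke} J. Keum, \emph{A vanishing theorem on fake projective planes with enough automorphisms}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[Kr]{Kr} J. Krah, \emph{A phantom on a rational surface}, Invent. Math. 235 (2024).

\bibitem[Ku1]{Ku1} A. Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. 147 (2011).

\bibitem[Ku2]{Ku2} A. Kuznetsov, \emph{Height of exceptional collections and Hochschild cohomology of quasiphantom categories}, J. Reine Angew. Math. 708 (2015).

\bibitem[KLP]{KLP} A. Kuznetsov, S. Liu and A. Perry, \emph{Inducing $t$-structures on semiorthogonal components}, arXiv:2606.26193.

\bibitem[LY]{LY} C.-J. Lai and S.-K. Yeung, \emph{Exceptional collection of objects on some fake projective planes}, arXiv:2108.02412.

\bibitem[Ma]{Ma} A. Mattoo, \emph{Objects of a phantom on a rational surface}, preprint, 2025.

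\bibitem[Ol1]{Ol1} N. Olander, \emph{Fully faithful functors and dimension}, Int. Math. Res. Not. (2022).

\bibitem[Ol2]{Ol2} N. Olander, \emph{Ample line bundles and generation time}, J. Reine Angew. Math. 800 (2023).

\bibitem[Op]{Op} S. Oppermann, \emph{Lower bounds for Auslander's representation dimension}, Duke Math. J. 148 (2009).

\bibitem[Or]{Or} D. Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. 9 (2009).

\bibitem[Pi]{Pi} D. Pirozhkov, \emph{Admissible subcategories of del Pezzo surfaces}, Adv. Math. 424 (2023).

\bibitem[PY]{PY} G. Prasad and S.-K. Yeung, \emph{Fake projective planes}, Invent. Math. 168 (2007); Addendum, Invent. Math. 182 (2010).

\bibitem[R]{R} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).

\end{thebibliography}

\end{document}
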